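\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}[1]{\mathbf{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sing}{Sing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short construction of rational lines on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every non-singular rational cubic form in at least $28$ variables vanishes on a rational line. This contains the theorem of Brandes and Dietmann, who required $31$ variables. The only arithmetic inputs are Meyer's theorem on quadratic forms and Heath-Brown's theorem on cubic forms in ten variables, both over $\Q$.
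\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Birch \cite{Birch} that a rational form of odd degree vanishes on a rational linear space of any prescribed dimension once it has enough variables. How many are enough is open even for lines on cubic hypersurfaces. Wooley \cite[Theorem~2(b)]{W} showed that $37$ variables suffice, and Brandes and Dietmann \cite[Theorem~1.1]{BD} obtained $31$ for non-singular forms. Since then, Brandes, Dietmann and Leep \cite[Theorem~2]{BDL} have removed the smoothness hypothesis, while Browning, Chan and Rome \cite[Theorem~1.4]{BCR} have reached $23$ variables for non-singular forms over any number field. Our aim is to prove the theorem of Brandes and Dietmann with considerably less machinery than these papers use. The argument leaves three variables to spare.

\begin{thm}\label{t:lines}
Every non-singular cubic form $F \in \Z[x_1, \ldots, x_n]$ with $n \ge 28$ vanishes on a rational projective line.
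\end{thm}

As in all the work on lines just mentioned, we fix a rational base point. The lines through it are described by a linear, a quadratic and a cubic equation, and the obstacle is that the quadratic form may be close to definite. This has been overcome in two ways. Brandes and Dietmann move the base point, using the topology of the real locus and weak approximation. They then adapt the circle method treatment of a cubic and a quadratic form due to Browning, Dietmann and Heath-Brown \cite{BDHB}. The papers \cite{BDL} and \cite{BCR} instead follow Wooley in passing to a quadratic extension, which they fit to the quadratic form by an analysis of its completions. They solve the cubic equation there by the number field theorems of Bernert and Hochfilzer \cite{BH} or Browning and Vishe \cite{BV}, and return to the ground field by a descent.

None of these steps is needed here. The classical tangent construction gives an explicit loop of real zeros of $F$ in which the rational zeros are dense. The intermediate value theorem, applied along this loop, yields a rational base point whose quadratic form has nearly as many positive as negative eigenvalues. This form is almost split over $\Q$ itself, and we are left with a single rational cubic equation in ten variables, which is covered by Heath-Brown's theorem \cite{HB} of 1983.\smallskip

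Several ideas are borrowed. Balancing the signature by travelling from $\B x$ to $-\B x$, while avoiding Hessians of small rank, is the idea behind \cite[Lemma~2.2]{BD}. What we add is that on the right loop it requires neither a study of the real locus nor an approximation theorem. Solving a cubic equation on a rational linear space inside a very indefinite quadric is the method of \cite[Theorem~1.1]{BDHB}. That such a space can be chosen to make the cubic non-singular was shown in \cite[Lemma~3.2]{BCR}, by applying Kleiman's transversality theorem to the orthogonal group. That lemma needs a smooth intersection of the quadric and the cubic, which is arranged in \cite{BCR} through unirationality and the structure of a general tangent section. Our Lemma~\ref{l:skew} is a version in coordinates which needs no such preparation.

We remark that Bonolis, Browning, Glas and Wang \cite{BBGW} have recently extended Heath-Brown's theorem to singular forms. With their much harder result one could omit Lemma~\ref{l:skew}, but we make no use of it.

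\section{The construction of the base point}

Dimensions are affine and taken over $\CC$, and a \emph{cone} is a Zariski closed set that is invariant under scaling. We use the following textbook facts (see \cite[\S I.7 and Theorem~II.8.18]{Hart}). One homogeneous equation lowers the dimension of a cone by at most one. A general linear subspace of codimension $d$ meets a cone of dimension at most $d$ only in the origin. A non-singular form stays non-singular on a general linear subspace, by Bertini's theorem. Moreover, a general subspace can be chosen to be rational and arbitrarily close to a given real one, since no non-zero polynomial vanishes at all rational points of a real ball.

By Bertini's theorem it suffices to prove Theorem~\ref{t:lines} for $n=28$, and we assume this from now on. Write $F(\B x)=\Phi(\B x,\B x,\B x)$ with $\Phi$ symmetric and trilinear, and put $Q_{\B x}(\B y)=\Phi(\B x,\B y,\B y)$. Then
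\begin{equation}\label{eq:expand}
F(s\B x+t\B y)=s^3F(\B x)+3s^2t\,\Phi(\B x,\B x,\B y)+3st^2Q_{\B x}(\B y)+t^3F(\B y).
\end{equation}
Let $H_{\B x}$ be the symmetric matrix of $Q_{\B x}$. It is linear in $\B x$, and as $F$ is non-singular we have
\begin{equation}\label{eq:smooth}
H_{\B x}\B x=\tfrac13\nabla F(\B x)\neq\B 0\qquad(\B x\neq\B 0).
\end{equation}
Our first lemma concerns the cones $\mathcal H(r)=\{\B x\in\CC^n:\rk H_{\B x}\le r\}$. It is \cite[Lemma~2]{HB}, and we recall the proof.

\begin{lem}\label{l:rank}
We have $\dim\mathcal H(r)\le r$ for $0\le r\le n$.
\end{lem}

\begin{proof}
By \eqref{eq:smooth}, the $n$ equations $\B x=\B y$ cut the cone $\{(\B x,\B y):H_{\B x}\B y=\B 0\}$ down to the origin, so this cone has dimension at most $n$. Its fibre over each $\B x\in\mathcal H(r)$ has dimension at least $n-r$. Hence $\dim\mathcal H(r)+n-r\le n$.
\end{proof}

The main theorem of the same paper will supply both points of our line.

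\begin{thm}[Heath-Brown \cite{HB}]\label{t:HB}
A non-singular rational cubic form in at least ten variables has a non-trivial rational zero.
\end{thm}

For a real quadratic form $Q$ with $r$ positive and $s$ negative eigenvalues, set $\sigma(Q)=\min\{r,s\}$. The following lemma is the key step.

\begin{lem}\label{l:base}
There exists $\B x_0\in\Q^{28}$ with $F(\B x_0)=0$ and $\sigma(Q_{\B x_0})\ge13$.
\end{lem}

\begin{proof}
A general rational subspace of codimension $4$ meets $\mathcal H(4)$ only in the origin, and $F$ is non-singular on it. Theorem~\ref{t:HB} therefore gives a rational zero $\B a$ of $F$ with $\rk H_{\B a}\ge5$. On the hyperplane $T=\{\B w:\Phi(\B a,\B a,\B w)=0\}$ the form $Q_{\B a}$ has rank at least $3$, so it is definite on some two-dimensional real subspace $P$ of $T$. This remains true if $P$ is moved slightly. By Lemma~\ref{l:rank}, the Zariski closure of $\mathcal H(24)+\CC\B a$ is a cone of dimension at most $25=\dim T-2$. We may thus take $P$ to be defined over $\Q$ and to satisfy
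\begin{equation}\label{eq:avoid}
P\cap(\mathcal H(24)+\CC\B a)=\{\B 0\}.
\end{equation}

For $\B w\in P\setminus\{\B 0\}$ put
\[
\B x(\B w)=\B w-\frac{F(\B w)}{3Q_{\B a}(\B w)}\,\B a.
\]
This is a continuous odd function of $\B w$, and it takes rational points to rational points. By \eqref{eq:expand} we have $F(s\B a+\B w)=3sQ_{\B a}(\B w)+F(\B w)$, whence $F(\B x(\B w))=0$. By \eqref{eq:avoid} we also have $\rk H_{\B x(\B w)}\ge25$.

Let $\lambda_1(\B w)\ge\dots\ge\lambda_{28}(\B w)$ be the eigenvalues of $H_{\B x(\B w)}$. They are continuous in $\B w$ and satisfy $\lambda_i(-\B w)=-\lambda_{29-i}(\B w)$. Thus $\lambda_{13}+\lambda_{16}$ is a continuous odd function on the connected set $P\setminus\{\B 0\}$, and so it vanishes at some point $\B w_*$. If $\lambda_{13}(\B w_*)$ were zero, then all four of $\lambda_{13},\ldots,\lambda_{16}$ would vanish at $\B w_*$, contrary to the bound on the rank. Hence $\lambda_{13}>0>\lambda_{16}$ at $\B w_*$. The same inequalities hold at any rational $\B w\in P$ close enough to $\B w_*$, and we take $\B x_0=\B x(\B w)$.
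\end{proof}

\section{The construction of the line}

The quadratic form $\B u\cdot\B v$ vanishes on the linear space $\B v=A\B u$ whenever the matrix $A$ is skew-symmetric. We first show how to choose $A$ so that a given cubic form $C$ is non-singular on this space. Write $\sing C$ for the cone defined by $\nabla C=\B 0$.

\begin{lem}\label{l:skew}
Let $C(\B u,\B v)$ be a rational cubic form in $u_1,\ldots,u_k,v_1,\ldots,v_k$ with $\dim\sing C\le k-2$. Then there is a rational skew-symmetric $k\times k$ matrix $A$ for which $C(\B u,A\B u)$ is a non-singular form in $\B u$.
\end{lem}

\begin{proof}
Regard $G(\B u,A)=C(\B u,A\B u)$ as a polynomial in $\B u$ and the entries $a_{ij}$ of $A$ with $i<j$. With the derivatives of $C$ evaluated at $(\B u,\B v)=(\B u,A\B u)$, we have
\[
\frac{\partial G}{\partial a_{ij}}=u_j\frac{\partial C}{\partial v_i}-u_i\frac{\partial C}{\partial v_j},\qquad
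\nabla_{\B u}G=\nabla_{\B u}C-A\nabla_{\B v}C.
\]
If all of these vanish and $\B u\neq\B 0$, then for some $\mu\in\CC$ we have
\begin{equation}\label{eq:tangent}
\nabla_{\B v}C=\mu\B u,\qquad\nabla_{\B u}C=\mu\B v.
\end{equation}
The equations \eqref{eq:tangent} are homogeneous in $(\B u,\B v,\mu)$. They define a cone whose section by $\mu=0$ is $\sing C$, and which therefore has dimension at most $k-1$. Up to scaling, its points form a family of dimension at most $k-2$. For each of them with $\B u\neq\B 0$, the equation $A\B u=\B v$ imposes at least $k-1$ independent conditions on $A$, because the linear map $A\mapsto A\B u$ has rank $k-1$. Hence there is a dense Zariski open set $U$ of complex skew-symmetric matrices such that $dG\neq0$ whenever $\B u\neq\B 0$ and $A\in U$.

It follows that $M=\{(\B u,A):\B u\neq\B 0,\ A\in U,\ G(\B u,A)=0\}$ is smooth, with tangent spaces given by $dG=0$. By the algebraic form of Sard's theorem \cite[Corollary~III.10.7]{Hart}, the projection $M\to U$ has surjective differential at every point above a general $A\in U$. Fix such an $A$ with rational entries, and suppose that $\nabla_{\B u}G(\B u,A)=\B 0$ for some $\B u\neq\B 0$. Then $(\B u,A)\in M$ by Euler's identity. At this point $dG=0$ is a non-trivial equation in the $da_{ij}$ alone, which contradicts surjectivity.
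\end{proof}

Our second arithmetic input is the following (see \cite[Chapter~IV, \S3.2]{Serre}).

\begin{thm}[Meyer]\label{t:Meyer}
A non-singular indefinite rational quadratic form in at least five variables has a non-trivial rational zero.
\end{thm}

Recall that a rational zero of a quadratic form, if it is not in the radical, lies in a rational hyperbolic plane. Such a plane is an orthogonal direct summand, and removing it lowers $\sigma$ by one. By Theorem~\ref{t:Meyer}, applied on a complement of the radical, a hyperbolic plane can be removed whenever $\sigma\ge3$.

\begin{proof}[Proof of Theorem~\ref{t:lines}]
Take $\B x_0$ from Lemma~\ref{l:base} and put $Q=Q_{\B x_0}$, so that the associated bilinear form is $\Phi(\B x_0,\cdot,\cdot)$. We have $Q(\B x_0)=F(\B x_0)=0$, and $\B x_0$ is not in the radical by \eqref{eq:smooth}. Remove a hyperbolic plane containing $\B x_0$. Its orthogonal complement has $\sigma\ge12$, so we can remove ten further hyperbolic planes. These span a rational space $V$ of dimension $20$ with $\B x_0\notin V$. In suitable rational coordinates $(\B u,\B v)$ on $V$, every $\B y\in V$ satisfies
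\begin{equation}\label{eq:V}
\Phi(\B x_0,\B x_0,\B y)=0\qquad\text{and}\qquad Q(\B y)=\B u\cdot\B v.
\end{equation}

Let $C(\B u,\B v)$ be the restriction of $F$ to $V$. As $F$ is non-singular, its derivatives in eight directions complementary to $V$ cut $\sing C$ down to the origin. Hence $\dim\sing C\le8$, and Lemma~\ref{l:skew} with $k=10$ provides a rational skew-symmetric matrix $A$ for which $C(\B u,A\B u)$ is non-singular. By Theorem~\ref{t:HB}, this form has a rational zero $\B u\neq\B 0$. The point $\B y\in V$ with coordinates $(\B u,A\B u)$ is linearly independent of $\B x_0$, and it satisfies $F(\B y)=0$ and $Q(\B y)=\B u\cdot A\B u=0$. In view of \eqref{eq:expand} and \eqref{eq:V}, the form $F$ vanishes on the rational line through $\B x_0$ and $\B y$.
\end{proof}

\end{document}
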